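\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\numberwithin{equation}{section}
\newcommand{\A}{\mathbb{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\I}{\mathbb{I}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\charf}{\mathbf{1}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\zxz}[4]{\begin{pmatrix} #1 & #2 \\ #3 & #4 \end{pmatrix}}
\newcommand{\szxz}[4]{\left(\begin{smallmatrix} #1 & #2 \\ #3 & #4 \end{smallmatrix}\right)}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\title{Eisenstein series restricted to an index 2 subfield and Hecke operators}
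\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hu expressed in terms of $L$-functions the integral of a cusp form on $\GL_2$ over a number field $\F$ against an Eisenstein series on $\GL_2$ over a quadratic algebra $\E$, and evaluated the local factors in five ramified cases. We give a short proof of the formula and of all five evaluations, correcting a constant in two of them. The identification $\E^2\simeq M_2(\F)$ turns the unramified local integral into the generating series of the Hecke operators, and the same argument covers three of the ramified cases.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the pairing of a cusp form over a number field $\F$ with an Eisenstein series over a quadratic algebra $\E=\F(\sqrt D)$. Here $D$ is an integer of $\F$, with $D=1$ if $\E=\F\oplus\F$. Write $\A$ for the adeles of $\F$, and $G$ for $\GL_2$ with its usual subgroups $B$, $N$, $Z$. Take a form $F$ in a cuspidal automorphic representation $\pi$ of $G(\A)$ with central character $w_\pi$. Take Hecke characters $\chi_1,\chi_2$ of $\E_\A^*$ with $w_\pi\cdot(\chi_1\chi_2)|_{\A^*}=1$, and a section $\Phi_s$ on $G(\E_\A)$ with
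$$\Phi_s\left(\zxz{a_1}{m}{0}{a_2}g\right)=\chi_1(a_1)\chi_2(a_2)\left|\frac{a_1}{a_2}\right|_\E^{s+1/2}\Phi_s(g).$$
The integral in question is
\begin{equation}
\I(E,F,s)=\int\limits_{Z(\A)G(\F)\backslash G(\A)}F(g)E(g,s)\,dg,\qquad E(g,s)=\sum_{\gamma\in B(\E)\backslash G(\E)}\Phi_s(\gamma g).
\end{equation}
Put $\chi=\chi_1/\chi_2$ and $\Omega(t)=\chi_1(\bar t)\chi_2(t)$. Let $\Pi$ be the base change of $\pi$ to $\E$, and $\eta$ the character attached to $\E/\F$. In $\pi\otimes\chi_1$ the character $\chi_1$ is understood to be restricted to $\A^*$.

\subsection{The integral and its $L$-functions}

The main theorem of Hu \cite[Theorem 8.1]{Hu} says that $\I(E,F,s)$ vanishes if the $\Omega$-periods of all translates of $F$ along $\E^*$ vanish, and that otherwise
\begin{equation}\label{main}
C\cdot\I(E,F,s)=\frac{L(\Pi\otimes\Omega,1/2)\,L(\pi\otimes\chi_1,2s+1/2)}{L(\eta,1)\,L^\E(\chi,2s+1)}\prod_{v\in S}\P_v^0 .
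\end{equation}
Here $C$ is a nonzero toric period, $S$ is a finite set of places, and $\P_v^0$ is a normalized local integral, whose value is given in five ramified cases. We refer throughout to the 2013 version of \cite{Hu}.

An unfolding and Waldspurger's formula \cite{Wa} reduce this to local integrals, and nearly all the work lies in evaluating them. Hu writes out the section in Iwasawa coordinates and sums the resulting series, separately at inert, split and ramified places. For ramified $\pi_v$ he analyzes the Whittaker newform on every double coset, separately for special, supercuspidal and principal series representations. Keaton and Pitale \cite{KP} gave a second approach, for $\pi_v$ of level at most one. They first find the values of the newform in the Waldspurger model, extending \cite{BFF}, and then integrate. Hsieh and Yamana \cite{HY} start from the unfolding in \cite{KP} and compute the split and nonsplit local integrals needed for a $p$-adic $L$-function.

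\subsection{Main results and organization}

We prove (\ref{main}) together with the following values (Theorem \ref{maintheo}). The test data are Hu's, and are recalled in Propositions \ref{propunram}, \ref{propsplit}, \ref{prop4} and \ref{prop5}. Characters $\chi_i$ not listed are unramified, $q$ is the order of the residue field, and $V_c=1/((q+1)q^{c-1})$ for $c\ge1$.

\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|c|c|}
\hline
Case & $\pi_v$ & $\chi_{1,v}$ & $\E_v/\F_v$ & $\P_v^0$\\ \hline
1 & unramified & unramified & ramified & $1$\\ \hline
2, 3 & level $c\geq1$ & unramified & split & $V_c^2\big/\big(1-\chi^{(2)}(\varpi)q^{-2s-1}\big)$\\ \hline
4 & unramified & level $c$ & inert & $V_c\,\P_0/(1+q^{-1})$, see (\ref{P0})\\ \hline
5 & induced from levels $0,c$ & level $c$ & inert & $1\big/\big((q-1)^2(q+1)^3q^{4c-5}\chi_1(\sqrt D)\big)$\\ \hline
\end{tabular}
\end{center}

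The last two entries differ from those printed in \cite{Hu} by the factors $V_c$ and $(q-1)/(q+1)$. Both differences come from slips in the last steps of the calculations there; see Remarks \ref{rem4} and \ref{rem5}.

The proof rests on the isomorphism $M_2(\F)\to\E^2$, $x\mapsto(\sqrt D,1)x$. Write $\Phi_s$ as a Tate integral over $\E^*$. Under this isomorphism the Tate integral and the unfolded integral over $\E^*\backslash G$ merge into an integral over the integral matrices. That is the generating series of the Hecke operators, so $L(\pi\otimes\chi_1,2s+1/2)$ appears as an eigenvalue. Only one value of the Waldspurger function is needed, and the type of $\pi_v$ plays no role. This settles the unramified places and Cases 1--3. In Cases 4 and 5 we also avoid evaluating any Whittaker function off the diagonal torus.

Like \cite{Hu}, we quote Waldspurger's formula, which does not involve $\Phi_s$ or $s$. Otherwise we use only the basic theory of Whittaker models and newforms, and no result proved in \cite{Hu}. The tools are classical. The unfolding is that of \cite{Hu,KP}, the sections are Godement's \cite{Ja}, and the Hecke series is a Godement--Jacquet integral \cite{GJ}. Applying such an integral to an arbitrary linear form is in the spirit of \cite{PSR}, and other restrictions of Eisenstein series are unfolded to Godement--Jacquet integrals in \cite{GS,Ha}. The recursion used in Case 4 appears in \cite[\S3.2]{KP}.

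Section 2 defines the local integrals, and Section 3 gives the global argument. Sections 4 and 5 contain the local calculations, and Section 6 states the theorem. The appendix deals with two points special to $\E=\F\oplus\F$.

\section{The Weil representation and Waldspurger's formula}

Embed $\E$ in $M_2(\F)$ by $a+b\sqrt D\mapsto\szxz{a}{b}{bD}{a}$, and let $T\subset G$ be the corresponding torus, so that $\det t=t\bar t$. Put
$$a(\alpha)=\zxz{\alpha}{0}{0}{1},\qquad d(b)=\zxz{1}{0}{0}{b},\qquad n(m)=\zxz{1}{m}{0}{1}.$$
Fix a nontrivial character $\psi$ of $\F\backslash\A$, and use self-dual additive measures. In local formulas we drop the subscript $v$. The standard maximal compact subgroup is $K$, and its elements are written $k=\szxz{k_1}{k_2}{k_3}{k_4}$. At a finite place, $O$ and $O_E$ are the rings of integers, $\varpi$ is a uniformizer of $O$, and $O^*$, $O_E^*$, $K$ have volume one. On $ZN\backslash G$ we use $d\sigma=|\alpha|^{-1}d^*\alpha\,dk$ for $\sigma=a(\alpha)k$. Adelic measures are product measures, except in (\ref{theta}) below.

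\subsection{The Weil representation}

Let $(x|y)$ be the matrix with columns $x,y$. For a local Schwartz function $f$ on $M_2(\F)\times\F^*$, define the partial Fourier transform
$$\hat f((x|z),u)=|u|\int_{\F^2}f((x|y),u)\,\psi(u\det(z|y))\,dy.$$
The Weil representation $r'$ of $G$ acts on $\hat f$ by right translation:
\begin{equation}\label{weil}
r'(\sigma)f((x|y),u)=|u|\int_{\F^2}\hat f\big((x|z)\sigma,\,u/\det\sigma\big)\,\psi(-u\det(z|y))\,dz.
\end{equation}
Indeed, for $\sigma=n(m)$, $\diag(\alpha,\alpha^{-1})$, $d(b)$ and $\szxz{0}{1}{-1}{0}$, this sends $f(g,u)$ to $\psi(um\det g)f(g,u)$, $|\alpha|^2f(\alpha g,u)$, $|b|^{-1}f(g,u/b)$ and the Fourier transform of $f$ for the form $u\det$. These are the defining formulas in \cite{Wa,Hu}. The action $r'$ commutes with
$$r''(h_1,h_2)f(g,u)=f(h_1^{-1}gh_2,\,u\det h_1/\det h_2).$$
If $\psi$ is unramified and $f((x|y),u)=f_1(x,u)\charf_{O^2}(y)$ is supported on $u\in O^*$, then $\hat f=f$.

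Globally, the Shimizu lifting \cite{Sh} of a form $\varphi$ in the contragredient $\hat\pi$ is
\begin{equation}\label{theta}
\theta(h_1,h_2)=\int_{G(\F)\backslash G(\A)}\varphi(\sigma)\sum_{x\in M_2(\F),\,u\in\F^*}r'(\sigma)r''(h_1,h_2)f(x,u)\,d\sigma .
\end{equation}
These functions span $\hat\pi\otimes\pi$. As in \cite[\S4]{Hu}, the local factors in (\ref{main}) refer to factorizable $\Phi_s$, $f$, $\varphi$ with
\begin{equation}\label{data}
\theta(h_1,h_2)=F_1(h_1)F(h_2),\qquad F_1\in\hat\pi.
\end{equation}
Let $W=\prod_vW_v$ be the $\psi^{-1}$-Whittaker function of $\varphi$. With $[T]=Z(\A)T(\F)\backslash T(\A)$, put
$$\ell(g)=\int_{[T]}F(tg)\Omega(t)\,dt,\qquad C=\int_{[T]}F_1(t)\Omega^{-1}(t)\,dt.$$

\subsection{The local integrals}

The local integrals of Waldspurger and of Hu are
\begin{align}
P(g)&=\int_{ZN\backslash G}\int_TW(\sigma)\,r'(\sigma)f(tg,\det(tg)^{-1})\,\Omega(t)\,dt\,d\sigma,\label{defP}\\
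\P&=\int_{ZN\backslash G}\int_GW(\sigma)\,r'(\sigma)f(g,\det g^{-1})\,\Phi_s(\gamma_0g)\,dg\,d\sigma,\qquad\gamma_0=\zxz{1}{0}{\sqrt D}{1}.\label{defPP}
\end{align}
Note that $P(tg)=\Omega(t)^{-1}P(g)$. They are normalized by local $L$-factors:
$$P^0=\frac{L(\eta,1)}{L(\Pi\otimes\Omega,1/2)}P,\qquad
\P^0=\frac{L(\eta,1)\,L^\E(\chi,2s+1)}{L(\Pi\otimes\Omega,1/2)\,\LL}\,\P,\qquad\text{where }\LL=L(\pi\otimes\chi_1,2s+1/2).$$
Thus $\P_v^0$ is the quantity $\P_v^0(s,1/2,f_v,\Phi_{s,v})$ of \cite{Hu}.

Multiplying $F$, $\varphi$, $f$, $\chi_i$ by $|\det|^\tau$, $|\det|^{-\tau}$, $|u|^{-\tau}$, $|\cdot|_\E^{-\tau/2}$ changes no term of (\ref{main}). So we take $\pi$ unitary. If $\E$ is a field, the Hecke character $\Omega$ is then unitary, because $\Omega|_{\A^*}=w_\pi^{-1}$. If $\E=\F\oplus\F$, we assume that $\Omega$ is unitary until the appendix.

Since $r'(a(\alpha))f(g,u)=|\alpha|f(\alpha g,u/\alpha)$, rescaling $t$ and $g$ by $\alpha$ gives
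\begin{equation}\label{PJ}
P(g)=\int_TJ(tg)\Omega(t)\,dt,\qquad\P=\int_GJ(g)\Phi_s(\gamma_0g)\,dg,
\end{equation}
where
\begin{equation}\label{J}
J(g)=\int_K\int_{\F^*}W(a(\alpha)k)\,w_\pi(\alpha)\,r'(k)f(g,\alpha/\det g)\,d^*\alpha\,dk.
\end{equation}
Whittaker functions of unitary generic representations satisfy $W(a(\alpha)k)\ll|\alpha|^\epsilon$ for some $\epsilon>0$. Hence (\ref{J}), even with absolute values inside, is at most
\begin{equation}\label{bound}
|\det g|^\epsilon\phi_0(g),
\end{equation}
with $\phi_0$ bounded and rapidly decreasing on $M_2(\F)$. In particular $P(g)$ is dominated by a convergent Tate integral.

\begin{theo}[Waldspurger \cite{Wa}, in the form quoted in {\cite[\S3.3]{Hu}}]\label{walds}
For data as in (\ref{data}) and all $g\in G(\A)$,
\begin{equation}\label{waldsformula}
C\cdot\ell(g)=\frac{L(\Pi\otimes\Omega,1/2)}{L(\eta,1)}\prod_vP_v^0(g_v),
\end{equation}
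and almost all factors are $1$.
\end{theo}

For arbitrary Haar measures a positive constant, independent of $\pi$, $\Omega$ and the vectors, would appear here. We scale the measure in (\ref{theta}) to make it $1$, which is the normalization implicit in \cite{Hu}. For $\E=\F\oplus\F$ the global symbol $L(\eta,1)$ has to be read as a residue, and we prove (\ref{waldsformula}) in the appendix.

\section{Global analysis}

From now on $\Re s$ is large. The map
$$\iota:M_2(\F)\to\E^2,\qquad\iota(x)=(\sqrt D,1)x,$$
is an $\F$-linear isomorphism, and $\iota(txg)=t\,\iota(x)g$ for $t\in\E$ and $g\in G(\F)$. The bottom row of $\gamma_0g$ is $\iota(g)$.

Globally or locally, $\Phi_s$ is $\chi_1(\det)|\det|_\E^{s+1/2}$ times a function $\Phi^\flat$ of the bottom row, and $\Phi^\flat(ty)=\chi(t)^{-1}|t|_\E^{-2s-1}\Phi^\flat(y)$. So for $g$ with entries in the base field,
\begin{equation}\label{flat}
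\Phi_s(\gamma_0g)=\xi(g)\,\Phi^\flat(\iota(g)),\qquad\xi(g)=\chi_1(\det g)|\det g|^{2s+1}.
\end{equation}
On $T$ we have
\begin{equation}\label{chars}
\chi(t)|t|_\E^{2s+1}=\xi(t)\Omega(t)^{-1},
\end{equation}
and therefore $\Phi_s(\gamma_0tg)=\Omega(t)\Phi_s(\gamma_0g)$.

\begin{lem}\label{unfold}
With absolute convergence, $\displaystyle\I(E,F,s)=\int_{T(\A)\backslash G(\A)}\Phi_s(\gamma_0g)\,\ell(g)\,dg$.
\end{lem}

\begin{proof}
The bottom row identifies $B(\E)\backslash G(\E)$ with the unimodular rows $\iota(x)$ modulo $\E^*$. The invertible $x$ give the orbit $\gamma_0\cdot T(\F)\backslash G(\F)$. If $x$ is singular, $\iota(x)$ is a multiple of a row in $\F^2$, and these rows give the orbit $B(\F)\backslash G(\F)$. The series $\sum_\gamma|\Phi_s(\gamma g)|$ has moderate growth and $F$ decays rapidly, so we may unfold each orbit. The first gives the stated integral. The second gives $\int_{Z(\A)B(\F)\backslash G(\A)}\Phi_sF$, which is zero since $\Phi_s$ is left $N(\A)$-invariant and $F$ is cuspidal.
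\end{proof}

\begin{lem}\label{conv}
At every place (\ref{defPP}) converges absolutely, and
\begin{equation}\label{PP}
\P=\int_{T\backslash G}\Phi_s(\gamma_0g)P(g)\,dg.
\end{equation}
\end{lem}

\begin{proof}
Put $y=\iota(g)$ and $\|y\|=\prod_{w|v}\max(|y_1|_w,|y_2|_w)$. Write $|\xi|=|\det|^r$, where $r\geq2$ as $\Re s$ is large. By (\ref{chars}) we have $\Phi^\flat(y)\ll\|y\|^{-r}$. Also $|\det g|\ll\|y\|$, because $y_1\bar y_2-\bar y_1y_2=2\sqrt D\det g$. The measure $|\det g|^2dg$ is an additive Haar measure $dy$ on $\E^2$. So by (\ref{bound}) the integral is dominated by $\int_{\E^2}\phi_0(\iota^{-1}y)\|y\|^{\epsilon-2}dy$, which is finite. Now (\ref{PP}) follows from (\ref{PJ}).
\end{proof}

Suppose that $\ell(g')\neq0$ for some $g'$. Then there is an $F_1$ with $C\ne0$. Indeed, conjugation by $d(-1)$ is $t\mapsto\bar t$, so $F_1(x)=F(x\,d(-1)g')\,w_\pi^{-1}(\det x)$ gives $C=\ell(g')$. For the rest of Sections 3--5 we assume $\ell\not\equiv0$ and $C\neq0$.

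\begin{prop}\label{euler}
\begin{enumerate}
\item[(i)] We have
$$C\cdot\I(E,F,s)=\frac{L(\Pi\otimes\Omega,1/2)}{L(\eta,1)}\prod_v\frac{L_v(\pi\otimes\chi_1,2s+1/2)}{L_v^\E(\chi,2s+1)}\,\P_v^0.$$
\item[(ii)] At a finite place, the right translates of $P_v$ span a direct sum of copies of $\pi_v$.
\end{enumerate}
\end{prop}

\begin{proof}
Insert (\ref{waldsformula}) into Lemma \ref{unfold}. The integrand is absolutely integrable and is a product of local functions, almost all equal to $1$ on the image of $K_v$. So the integral is the product of the local integrals, and (\ref{PP}) gives (i). For (ii), fix the components of $g$ away from $v$ to be those of $g'$. By (\ref{waldsformula}), $P_v$ is a constant multiple of $g_v\mapsto\ell(g)$, which is a linear form evaluated on $\pi(g_v)F$.
\end{proof}

\section{Local calculation at unramified places}

In this section and the next the place is finite. As in the calculations of \cite{Hu}, $\psi$ is unramified, $O_E=O[\sqrt D]$, and $W$ is the newform of $\hat\pi$ with $W(1)=1$. For $c\geq1$ let $K_0(\varpi^c)\subset K$ be defined by $k_3\in\varpi^cO$, and let $K_1(\varpi^c)$ be its subgroup with $k_4\in1+\varpi^cO$. For $c=0$ both groups are $K$. The volume of $K_0(\varpi^c)$ is $V_c$, where $V_0=1$.

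We use the following facts about a generic representation $\rho$ of level $c$ \cite{Ca,JPSS}. The vectors fixed by $K_1(\varpi^c)$ form a line, and for $c\geq1$ no nonzero vector is fixed by $K_1(\varpi^{c-1})$. The normalized Whittaker function $W_\rho$ on this line vanishes at $a(\alpha)$ for $\alpha\notin O$, and $\sum_nW_\rho(a(\varpi^n))q^{-nz}=L(\rho,z+1/2)$.

Write $L(\pi,z)=\prod_{i=1}^2(1-\mu_iq^{-z})^{-1}$, allowing $\mu_i=0$. Put $h_n(x,y)=\sum_{i=0}^nx^iy^{n-i}$, with $h_n=0$ for $n<0$, and
$$\lambda_n=W_\pi(a(\varpi^n))=q^{-n/2}h_n(\mu_1,\mu_2),\qquad X=\chi_1(\varpi)q^{-2s}.$$
Except in Case 5, the characters $w_\pi$ and $\chi_1|_{\F^*}$ are unramified. As $\hat\pi\otimes w_\pi=\pi$, we then have
\begin{equation}\label{lambda}
W(a(\alpha))w_\pi(\alpha)=\lambda_{v(\alpha)},\qquad\sum_n\lambda_nX^n=\LL.
\end{equation}

The next lemma is the main step. Let $M_0=M_2(O)$, and $M_c=\szxz{O}{O}{\varpi^cO}{O^*}$ for $c\geq1$.

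\begin{lem}\label{key}
Let $\chi_1,\chi_2$ be unramified, let $\pi$ have level $c\geq0$, and let $P$ be right $K_0(\varpi^c)$-invariant. Suppose that for some $\kappa\in K$ and some constant $A$,
\begin{equation}\label{godement}
\Phi^\flat(y)=A\int_T\charf_{\iota(\kappa^{-1}M_c)}(ty)\,\chi(t)|t|_\E^{2s+1}\,dt.
\end{equation}
Then $\P=A\,V_c\,\LL\,P(\kappa^{-1})$.
\end{lem}

\begin{proof}
By (\ref{flat}), (\ref{chars}) and $P(tg)=\Omega(t)^{-1}P(g)$,
$$\Phi_s(\gamma_0g)P(g)=A\int_T\charf_{M_c}(\kappa tg)\,\xi(tg)P(tg)\,dt.$$
So (\ref{PP}) becomes
\begin{equation}\label{GJ}
\P=A\int_{M_c\cap G}\xi(g)P(\kappa^{-1}g)\,dg.
\end{equation}
This converges absolutely: with absolute values inside, (\ref{godement}) defines a section for $|\chi_1|,|\chi_2|$, to which the estimate of Lemma \ref{conv} applies.

Consider the part of $M_c$ where $v(\det g)=n$, on which $\xi=(X/q)^n$. It is stable under $K_0(\varpi^c)$ on both sides, so the integral of $\pi(g)$ over it acts on the newform by a scalar. We find the scalar by evaluating the Whittaker function at $1$. The part is the disjoint union of the cosets
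$$\zxz{\varpi^i}{m}{0}{\varpi^j}K_0(\varpi^c),\qquad i+j=n,\quad m\in O/\varpi^iO,$$
with $j=0$ if $c\geq1$. The value of $W_\pi$ on such a coset is $\psi(m\varpi^{-j})w_\pi(\varpi)^j\lambda_{i-j}$. It vanishes unless $i\geq j$, and then the sum over $m$ vanishes unless $j=0$. The scalar is thus $V_cq^n\lambda_n$. By Proposition \ref{euler}(ii) the same operator multiplies $P$ by this scalar. Hence (\ref{GJ}) equals $AV_c\sum_n\lambda_nX^nP(\kappa^{-1})$.
\end{proof}

The one remaining value of $P$ comes from the usual Rankin--Selberg sum.

\begin{lem}\label{cauchy}
Let $\chi_1,\chi_2$ be unramified. Then
$$\int_{T\cap O_E}\lambda_{v(\det t)}\Omega(t)\,dt=L(\Pi\otimes\Omega,1/2)\cdot
\begin{cases}L(\eta,1)^{-1},&\text{if $\pi$ is unramified};\\ 1,&\text{if $\pi$ is ramified and $\E$ is split}.\end{cases}$$
\end{lem}

\begin{proof}
Write $L^\E(\Omega,z)=\prod_{j=1}^2(1-\nu_jq^{-z})^{-1}$. The integral is
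$$\sum_{n\geq0}h_n(\mu_1,\mu_2)h_n(\nu_1,\nu_2)q^{-n/2}=\frac{1-\mu_1\mu_2\nu_1\nu_2q^{-1}}{\prod_{i,j}(1-\mu_i\nu_jq^{-1/2})}$$
by Cauchy's identity. The denominator is $L(\Pi\otimes\Omega,1/2)^{-1}$. If $\pi$ is ramified, then $\mu_1\mu_2=0$. Otherwise $\mu_1\mu_2\Omega(\varpi)=1$, so $\mu_1\mu_2\nu_1\nu_2$ is $1$, $-1$ or $0$ as $\E$ is split, inert or ramified.
\end{proof}

\begin{prop}[Unramified places and Case 1]\label{propunram}
Let $\pi,\chi_1,\chi_2$ be unramified, with $\E$ split, inert or ramified. Take $f=\charf_{M_2(O)}\otimes\charf_{O^*}$, and $\Phi_s$ spherical with $\Phi_s(1)=1$. Then $\P^0=1$.
\end{prop}

\begin{proof}
We have $\iota(M_0)=O_E^2$, so (\ref{godement}) holds with $\kappa=1$ and $A=L^\E(\chi,2s+1)^{-1}$. Lemma \ref{key} gives $\P^0=P^0(1)$. Since $\hat f=f$, the function $f$ is fixed by $r'(K)$, and $J(g)=\lambda_{v(\det g)}\charf_{M_2(O)}(g)$. So $P^0(1)=1$ by (\ref{PJ}) and Lemma \ref{cauchy}.
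\end{proof}

\section{Local calculation at the remaining places}

\subsection{$\pi$ ramified and $\E/\F$ split}

Here $D=\delta^2$ with $2\delta\in O^*$. Identify $\E$ with $\F\oplus\F$ by $\sqrt D\mapsto(\delta,-\delta)$, and mark the two components by superscripts.

\begin{prop}[Cases 2 and 3]\label{propsplit}
Let $\pi$ have level $c\geq1$, and let $\chi_1,\chi_2$ be unramified. Put $R=\szxz{O}{O}{\varpi^cO}{O}$, and take $f$ to be the characteristic function of $\szxz{1}{0}{\delta}{1}R\times O^*$. Take $\Phi_s^{(1)}$ spherical, and $\Phi_s^{(2)}$ right $K_1(\varpi^c)$-invariant with support $BK_1(\varpi^c)$, both equal to $1$ at the identity. Then
$$\P^0=V_c^2\,L(\chi^{(2)},2s+1).$$
\end{prop}

\begin{proof}
Let $\kappa=\szxz{\delta}{1}{-\delta}{1}\in K$. The two components of $\iota(g)$ are the rows of $\kappa g$, and $\kappa t\kappa^{-1}=\diag(t^{(1)},t^{(2)})$. Thus $\iota(\kappa^{-1}M_c)=O^2\times(\varpi^cO\times O^*)$, and (\ref{godement}) holds with $A=L(\chi^{(1)},2s+1)^{-1}$. The function $P$ is right $K_0(\varpi^c)$-invariant because $f$ is. By Lemma \ref{key},
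$$\P^0=V_c\,L(\chi^{(2)},2s+1)\,P^0(\kappa^{-1}).$$

It remains to show that $P^0(\kappa^{-1})=V_c$. We have $f=r''(\kappa^{-1},1)f'$, where $f'=\charf_R\otimes\charf_{O^*}$ is its own partial Fourier transform. For $k\in K$, formula (\ref{weil}) gives
\begin{align*}
r'(k)f'(\kappa t\kappa^{-1},u)&=\charf_{O^*}(u)\iint\charf_R\left(\zxz{t^{(1)}}{z_1}{0}{z_2}k\right)\psi(-uz_1t^{(2)})\,dz_1dz_2\\
&=\charf_{O^*}(u)\,\charf_{O_E}(t)\,\Vol\{z_2\in O:z_2k_3\in\varpi^cO\}.
\end{align*}
The part of this volume with $z_2\in\varpi O$ is a right $K_0(\varpi^{c-1})$-invariant function of $k$. It contributes nothing to (\ref{J}), because $W$ is new. The part with $z_2\in O^*$ is $(1-q^{-1})\charf_{K_0(\varpi^c)}(k)$. Hence
$$J(t\kappa^{-1})=(1-q^{-1})\,V_c\,\lambda_{v(\det t)}\charf_{O_E}(t).$$
As $1-q^{-1}=L(\eta,1)^{-1}$, Lemma \ref{cauchy} gives $P^0(\kappa^{-1})=V_c$.
\end{proof}

\subsection{$\Phi_s$ ramified and $\pi$ unramified}

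In the last two cases $\E$ is inert, $\chi_1$ has level $c\geq1$, and $\chi_2$ is unramified. The section $\Phi_s$ is the newform of the induced representation of $G(\E)$. It is supported on $B\szxz{1}{0}{1}{1}K_1(\varpi^c)$ and equals $1$ at $\szxz{1}{0}{1}{1}$. In other words,
$$\Phi^\flat(y_1,y_2)=\chi(y_1)^{-1}|y_1|_\E^{-2s-1}\quad\text{if }|y_2|_\E\leq|y_1|_\E,$$
and $\Phi^\flat(y_1,y_2)=0$ otherwise.

Since $T$ acts simply transitively on nonzero columns, $T\backslash G$ is parametrized by the matrices $d(b)n(m)$, with measure $|b|^{-1}dm\,d^*b$. We have $\iota(d(b)n(m))=(\sqrt D,\,b+m\sqrt D)$. So (\ref{PP}) reads
\begin{equation}\label{inert}
\P=\chi_1(\sqrt D)^{-1}\int_{O}\chi_1(b)|b|^{2s}\int_OP(d(b)n(m))\,dm\,d^*b.
\end{equation}
In both cases $L^\E(\chi,\cdot)=L(\Pi\otimes\Omega,\cdot)=1$. Indeed, each character inducing $\Pi\otimes\Omega$ restricts on $O_E^*$ to $\chi_1(\bar t)$ or $\chi_1(t)^{-1}$. Hence
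\begin{equation}\label{inertnorm}
\P^0=\frac{\P}{(1+q^{-1})\LL}.
\end{equation}

\begin{prop}[Case 4]\label{prop4}
Let $\pi$ be unramified, and take $f$ to be the characteristic function of $\szxz{O}{\varpi^cO}{\varpi^{-c}O}{O}\times O^*$. Then $\P=V_c\,\P_0\,\LL$, where
\begin{equation}\label{P0}
\P_0=h_c(\beta_1,\beta_2)-q^{-1}h_{c-1}(\beta_1,\beta_2),\qquad\beta_i=\mu_i\chi_1(\varpi)q^{-2s-1/2}.
\end{equation}
\end{prop}

\begin{proof}
Let $O_l=O+\varpi^lO_E$. The character $\Omega$ is trivial on $O_l^*$ exactly when $l\geq c$. With $p=a(\varpi^c)$ we have $f=r''(p,p)(\charf_{M_2(O)}\otimes\charf_{O^*})$. So $f$ is fixed by $r'(K)$, and $J(t)=\lambda_{v(\det t)}\charf_{O_c}(t)$. The nonunits of $O_c$ form the set $\varpi O_{c-1}$. It is stable under $O_{c-1}^*$, so it contributes nothing to (\ref{PJ}). Hence $P(1)=\Vol(O_c^*)=V_c$.

We will use twice the elementary identity
\begin{equation}\label{addition}
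\lambda_{n+j}=\lambda_j\lambda_n-q^{-1}w_\pi(\varpi)\lambda_{j-1}\lambda_{n-1}\qquad(n,j\geq0).
\end{equation}
The function $Q(g)=P(gp^{-1})$ is right $K$-invariant. We view it as a function of the lattice in $\E$ spanned by the two entries of $\iota(g)$. Then $Q(t\Lambda)=\Omega(t)^{-1}Q(\Lambda)$, so $Q(O_l)=0$ for $l<c$. Also $Q(O_c)=P(1)$. For $l\geq c$, the sublattices of index $q$ in $O_l$ are $\varpi O_{l-1}$ and $q$ multiples of $O_{l+1}$ by elements of $O_l^*$. By Proposition \ref{euler}(ii), $Q$ is a Hecke eigenfunction, so
$$qQ(O_{l+1})+w_\pi(\varpi)Q(O_{l-1})=q\lambda_1Q(O_l).$$
Comparing with (\ref{addition}) for $j=1$, we get $Q(O_l)=V_c\lambda_{l-c}$ for all $l\geq0$.

Next, the spherical vector $e$ of $\pi$ has Kirillov function $\lambda_{v(\alpha)}$, and averaging over $n(O)$ cuts a Kirillov function off to $O$. So (\ref{addition}) for $j=c$ says that
$$\int_O\pi(n(m)p)e\,dm=\lambda_c\,e-q^{-1}\lambda_{c-1}\,\pi(d(\varpi))e.$$
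The same relation holds for $Q$. If $v(b)=l\geq0$, the lattice of $d(b)$ is $\sqrt D\,O_l$, and therefore
$$\int_OP(d(b)n(m))\,dm=\Omega(\sqrt D)^{-1}V_c\,(\lambda_c\lambda_{l-c}-q^{-1}\lambda_{c-1}\lambda_{l+1-c}).$$
Insert this in (\ref{inert}), and note that $\chi_1(\sqrt D)\Omega(\sqrt D)=\chi_1(-D)=1$. Summing against $X^l$ gives $\P=V_c(\lambda_cX^c-q^{-1}\lambda_{c-1}X^{c-1})\LL$. Finally $\lambda_nX^n=h_n(\beta_1,\beta_2)$.
\end{proof}

\begin{rem}\label{rem4}
Put $H(x)=1-x^{-c-1}-(q\beta_1\beta_2)^{-1}(1-x^{-c})$. In our variables, the expression called $\P_0$ in \cite[\S6.5]{Hu} is, at $w=1/2$,
$$\frac{(\beta_1\beta_2)^c}{\beta_2-\beta_1}\left[\beta_2\frac{1-\beta_1}{1-\beta_1^{-1}}H(\beta_1)-\beta_1\frac{1-\beta_2}{1-\beta_2^{-1}}H(\beta_2)\right]=(\beta_1\beta_2)^{c+1}\frac{H(\beta_2)-H(\beta_1)}{\beta_2-\beta_1}.$$
This equals (\ref{P0}). The factor $V_c$ is present in the last lemma of that subsection, and is dropped in the display that follows it.
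\end{rem}

\subsection{$\Phi_s$ and $\pi$ both ramified}

We keep the assumptions on $\E$, $\chi_1$, $\chi_2$ and $\Phi_s$, and put $U=1+\varpi^cO$.

\begin{prop}[Case 5]\label{prop5}
Let $\pi$ be induced from an unramified character and a character of level $c$. Take $f$ to be the characteristic function of $\szxz{U}{O}{\varpi^cO}{O}\times U$. Then
$$\P=\frac{\LL}{(q^2-1)^2q^{4c-4}\chi_1(\sqrt D)}.$$
\end{prop}

\begin{proof}
As $f$ is right $n(O)$-invariant, the integral over $m$ in (\ref{inert}) can be omitted. We have $\hat f=f$. Apply (\ref{weil}) to $(x|y)=t\,d(b)$ with $b\in O$, writing $z$ as the first column of $t'\in\E$. On the support of the integrand $t$ and $t'$ lie in $O_E$, so the additive character is trivial. Thus for $k\in K$,
$$r'(k)f(t\,d(b),u)=\charf_U(u/\det k)\,\Psi(k,t),$$
where
$$\Psi(k,t)=\charf_{O_E}(t)\Vol\{t'\in O_E:k_1t+k_3t'\equiv1\bmod\varpi^c\}.$$
By (\ref{inert}), (\ref{PJ}) and (\ref{J}), $\chi_1(\sqrt D)\,\P$ is the integral over $k\in K$, $\alpha\in\F^*$, $t\in T$ and $b\in O$ of
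$$W(a(\alpha)k)\,w_\pi(\alpha)\,\chi_1(b)|b|^{2s}\,\Omega(t)\,\Psi(k,t)\,\charf_U\Big(\frac{\alpha}{b\det t\det k}\Big).$$

Choose $e\in O_E^*$ with $e\equiv1\bmod\varpi^{c-1}$ and $\chi_1(e)\neq1$. If $k\notin K_0(\varpi^c)$, then $k_3$ divides $e-1$, so $\Psi(k,te)=\Psi(k,t)$. The substitution $(t,b)\mapsto(te,b/e\bar e)$ then multiplies the integrand by $\chi_1(e)^{-1}$. So these $k$ contribute nothing.

If $k\in K_0(\varpi^c)$, the support is $t\in k_1^{-1}(1+\varpi^cO_E)$, $b\in\alpha k_1k_4^{-1}U$, and there $\Psi=1$ and $\chi_1(b)\Omega(t)=\chi_1(\alpha/k_4)$. Moreover $W(a(\alpha)k)=w_\pi^{-1}(k_4)W(a(\alpha))=\chi_1(k_4)W(a(\alpha))$. Hence, with multiplicative volumes,
$$\chi_1(\sqrt D)\,\P=V_c\Vol(1+\varpi^cO_E)\Vol(U)\int_OW(a(\alpha))\,(w_\pi\chi_1)(\alpha)\,|\alpha|^{2s}\,d^*\alpha.$$
The character $w_\pi\chi_1|_{\F^*}$ is unramified, so the integral is $L(\hat\pi\otimes w_\pi\chi_1,2s+1/2)=\LL$. The three volumes are the reciprocals of $(q+1)q^{c-1}$, $(q^2-1)q^{2c-2}$ and $(q-1)q^{c-1}$.
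\end{proof}

\begin{rem}\label{rem5}
The same three volumes occur in \cite[\S6.6]{Hu}. In the final computation there the first one, called $A_c$, is entered with $q-1$ in place of $q+1$, although it is given correctly in \cite[Appendix A]{Hu}.
\end{rem}

\section{Conclusion}

Let $S$ be a finite set of places containing the archimedean ones, outside which the data are those of Proposition \ref{propunram}. This includes the standing assumptions of Section 4.

\begin{theo}\label{maintheo}
Let $\E$, $F$, $\chi_1$, $\chi_2$ and $\Phi_s$ be as in the introduction.
\begin{enumerate}
\item[(1)] If $\ell(g)=0$ for all $g\in G(\A)$, then $\I(E,F,s)=0$.
\item[(2)] Otherwise some $F_1\in\hat\pi$ has period $C\neq0$. For any such $F_1$ and data as in (\ref{data}),
$$C\cdot\I(E,F,s)=\frac{L(\Pi\otimes\Omega,1/2)\,L(\pi\otimes\chi_1,2s+1/2)}{L(\eta,1)\,L^\E(\chi,2s+1)}\prod_{v\in S}\P_v^0 .$$
For the data of Propositions \ref{propunram}, \ref{propsplit}, \ref{prop4} and \ref{prop5}, the factor $\P_v^0$ has the value in the table of Section 1.
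\end{enumerate}
\end{theo}

\begin{proof}
Let $\Re s$ be large. Part (1) follows from Lemma \ref{unfold}. The existence of $F_1$ was shown before Proposition \ref{euler}. The formula is part (i) of that proposition, since $\P_v^0=1$ for $v\notin S$ by Proposition \ref{propunram}. The table collects the four local propositions and (\ref{inertnorm}). The left side and the $L$-functions are meromorphic in $s$, so the finite product is too, and the identities hold for all $s$.
\end{proof}

\appendix
\section{The case $\E=\F\oplus\F$}

\subsection{Proof of (\ref{waldsformula})}

In this case Waldspurger's formula follows from Hecke theory and Shimizu's computation of the Whittaker function of $\theta$ \cite{Sh}, which we repeat. Let $\Omega$ be unitary. Replacing $f$ by $r''(\kappa,\kappa g)f$ with $\kappa=\szxz{1}{1}{-1}{1}$, we may assume that $T$ is diagonal and $g=1$.

By Poisson summation the kernel in (\ref{theta}) at $(1,1)$ is $\sum_{x,u}\hat f(x\sigma,u/\det\sigma)$. A term with $x$ singular is left invariant under the adelic points of a rational unipotent radical, so these terms contribute zero by cuspidality. The others unfold to
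$$\theta(1,1)=\sum_{u\in\F^*}\int_{G(\A)}\varphi(\sigma)\hat f(\sigma,u/\det\sigma)\,d\sigma.$$
The operator $r''(n(m_1),n(m_2))$ changes $\hat f(x,u)$ into $\psi(m_2u\det x)\hat f(n(-m_1)x,u)$. Taking the $(\psi^{-1},\psi)$-Fourier coefficient of $\theta$ therefore replaces $\varphi$ by $W$ and selects $u=1$. So the Whittaker function of $F_1\otimes F$ is, up to the measure constant, $\prod_v\Xi_v$, where
\begin{align*}
\Xi(h_1,h_2)&=\int_GW(\sigma)\,\big(r''(h_1,h_2)f\big)^{\wedge}(\sigma,\det\sigma^{-1})\,d\sigma\\
&=\int_{N\backslash G}W(\sigma)\int_\F r'(\sigma)r''(h_1,h_2)f(n(m),1)\,\psi(-m)\,dm\,d\sigma.
\end{align*}
The second line is Fourier inversion along $N$. In particular,
$$\Xi(d(y),d(yb))=\int_{N\backslash G}W(\sigma)\,|y|^{-1}\int_\F r'(\sigma)f(n(m)d(b),b^{-1})\,\psi(-m/y)\,dm\,d\sigma.$$
Integrate over $y$ with $d^*y=\zeta_v(1)\,dy/|y|$. By Fourier inversion this sets $m=0$. Combining $d(b)$ with the central part of $\sigma$, we obtain
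\begin{equation}\label{hecke}
\iint\Xi(d(y),d(yb))\,\Omega(d(b))\,d^*y\,d^*b=\zeta_v(1)P(1).
\end{equation}
The $L^1$-norm of the Fourier transform in $m$ is unchanged when $m$ is rescaled, so an estimate of the form (\ref{bound}) justifies the change in the order of integration.

The left side of (\ref{hecke}) is the product of the local Hecke integrals of $F_1$ and $F$. Their $L$-factors multiply to $L_v(\Pi\otimes\Omega,1/2)$, and $\zeta_v(1)=L_v(\eta,1)$. A global Hecke integral is the $L$-function times the product of the normalized local integrals \cite[\S11]{JL}. So $C\ell(1)$ is $L(\Pi\otimes\Omega,1/2)\prod_vP_v^0(1)$ times a constant depending only on the measures. This is (\ref{waldsformula}).

\subsection{Nonunitary $\Omega$}

If $\Omega$ is far from unitary, (\ref{defP}) and (\ref{defPP}) may diverge; for this reason \cite[\S5.2]{Hu} evaluates them only near the unitary axis. The theorem still holds, in the following sense. Normalized Hecke integrals are entire in the exponent of the character. By (\ref{hecke}), $P_v^0(g)$ therefore continues to all $\Omega$, and (\ref{waldsformula}) remains true. Define $\P_v^0$ by (\ref{PP}), that is,
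$$\P^0=\frac{L^\E(\chi,2s+1)}{\LL}\int_{T\backslash G}\Phi_s(\gamma_0g)P^0(g)\,dg.$$
This agrees with the earlier definition when (\ref{defP}) and (\ref{defPP}) converge absolutely. The proofs of Proposition \ref{euler} and Lemma \ref{key} apply with $P^0$ in place of $P$. Absolute convergence for large $\Re s$ now comes from Lemma \ref{unfold}, whose proof works for any section induced from $|\chi_1|,|\chi_2|$. The values $P^0(1)=1$ and $P^0(\kappa^{-1})=V_c$ in Propositions \ref{propunram} and \ref{propsplit} persist by continuation. Since every place is split, no other case of the table occurs.

\end{document}
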